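\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{mainthrm}{Theorem}
\renewcommand{\themainthrm}{\Alph{mainthrm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\git}{/\!\!/}
\newcommand{\Xrel}{X^{\rel}(\Sigma,G,\Cc)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\End}{End}
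\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Compactification of character varieties via volume forms]{Compactification of Character Varieties of Surfaces,\\ Orientable or Not, via Volume Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct log canonical log Calabi--Yau compactifications over $\Z$ of the relative character varieties of punctured surfaces, orientable or not, for every simple simply connected group and all boundary traces. There are two exceptional surfaces, both for $\SL_2$. For closed or punctured surfaces with at least four cross-caps we obtain such compactifications over $\C$, after normalization, for all connected reductive groups and all conjugacy classes. Three cross-caps suffice in the absence of factors of type $A_1$, and these bounds are sharp. We also identify the dual complex with a sphere for prescribed traces and for closed non-orientable surfaces.
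\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a connected surface of finite type with $m\geq0$ punctures. Its fundamental group is
\[
\pi=\langle a_1,\dots,a_s,c_1,\dots,c_m\mid \varphi(a)\,c_1\cdots c_m\rangle .
\]
Here $\varphi(a)=[a_1,a_2]\cdots[a_{s-1},a_s]$ if $\Sigma$ is orientable, and $\varphi(a)=a_1^2\cdots a_s^2$ if $\Sigma$ is the non-orientable surface $N_{s,m}$ with $s$ cross-caps. In both cases $\chi(\Sigma)=2-s-m$. For conjugacy classes $\Cc=(\Cc_1,\dots,\Cc_m)$ of a reductive group $G$, let $\Xrel$ be the reduced GIT quotient of the variety of representations with $c_b\in\overline{\Cc_b}$. If $G$ is simple and simply connected of rank $r$, one may instead prescribe the $r$ fundamental characters of each $c_b$. This gives the scheme-theoretic fibers $X_\kb$ of the boundary morphism
\[
\mu:X(\Sigma,G)=\Hom(\pi,G)\git G\longrightarrow\A^{mr}.
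\]

\subsection*{Main Results}

A \textit{log Calabi--Yau compactification} of a normal affine variety $X$ is a normal projective variety $Z\supseteq X$ such that $\Delta=Z\setminus X$ is a reduced divisor, $K_Z+\Delta\sim_\Q0$, and $(Z,\Delta)$ is log canonical. Character varieties of orientable surfaces are conjectured to have one \cite[Conjecture 1.1]{AB}. Compactifications of $X_\kb$ with $K_Z+\Delta\sim_\Q0$ were constructed by Whang \cite{Whang} for $\SL(2,\C)$ and by Kim \cite[Theorem A]{Kim} for $\SL(3,\C)$. Arg\"uz--Bousseau \cite{AB} obtained log canonical ones for $\SL(2,\C)$. Su \cite{Su} obtained them for all reductive groups and generic classes, after normalization, and for all $\kb$ in type $A$. These works concern orientable surfaces and the complex numbers. Our first theorem removes both restrictions, in every type.

\begin{mainthrm}\label{thmA}
Let $G$ be a split simple simply connected group over $\Z$, and let $m\geq1$ and $\chi(\Sigma)<0$. If $G=\SL_2$, assume that $\Sigma\neq N_{1,2},N_{2,1}$. Then $\mu$ extends to a flat projective family over $\A^{mr}_\Z$ with constant boundary $\Delta\times\A^{mr}$. For every algebraically closed field $\Bbbk$ and every $\kb\in\Bbbk^{mr}$, its fiber $Z_\kb$ has the following properties.
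\begin{enumerate}
\item $Z_\kb$ is irreducible, normal and Cohen--Macaulay.
\item $(Z_\kb,\Delta)$ is a log Calabi--Yau compactification of $X_\kb$, with $K_{Z_\kb}+\Delta\sim0$.
\item In positive characteristic, $Z_\kb$ is Frobenius split compatibly with $\Delta$.
\end{enumerate}
\end{mainthrm}

No prime is excluded. In the two excepted cases some $X_\kb$ is not normal (Example \ref{exsmall}). We next allow closed surfaces and arbitrary conjugacy classes.

\begin{mainthrm}\label{thmB}
Let $G$ be a connected complex reductive group and $\Sigma=N_{s,m}$ with $m\geq0$. Assume that $s\geq4$, or that $s=3$ and $G$ has no simple factor of type $A_1$. Then for every $\Cc$, the normalization of each irreducible component of $\Xrel$ has a log Calabi--Yau compactification.
\end{mainthrm}

One would like to have this for every $s$, but that is false. The conclusion fails for $s=3$ and $G=\SL_2$, and for $s=2$ and every simple simply connected group. For $s=1$ and $G=\Symp_4$ there is even a normal relative character variety with a component that carries two independent logarithmic volume forms. These examples are in Section \ref{examples}.

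Let $\mathbb{D}(Z,\Delta)$ be the dual complex of a log canonical pair, computed on a dlt modification \cite{dFKX}. The weak geometric P=W conjecture, in the form of \cite{MMS}, predicts a sphere. Kim \cite[Theorem B]{Kim} proved an analogue for the nerve of the boundary of his compactification. Huang--Su \cite{HS} proved a form of the geometric P=W conjecture for orientable surfaces, closed or with generic classes. Call $(G,\Sigma)$ \textit{small} if $G=\SL_2$ and $\chi(\Sigma)=-1$.

\begin{mainthrm}\label{thmC}
Let $G$ be simple and simply connected over $\C$, let $\chi(\Sigma)<0$, and assume that $(G,\Sigma)$ is not small. Write $d$ for the dimension of the character variety.
\begin{enumerate}
\item If $m\geq1$, every $(Z_\kb,\Delta)$ is crepant birational to $\mathbb{P}^d$ with its coordinate hyperplanes. Hence $\mathbb{D}(Z_\kb,\Delta)$ is PL homeomorphic to $S^{d-1}$.
\item If $\Sigma=N_{s,0}$, the dual complex of the pair in Theorem \ref{thmB} is homeomorphic to $S^{d-1}$.
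\end{enumerate}
\end{mainthrm}

A non-orientable surface gives no symplectic form, so we work with volume forms. For Theorem \ref{thmA} we degenerate $X(\Sigma,G)$ to a space of cyclic chains of flags. The leading terms of all boundary characters multiply to a function $\sigma$ that does not depend on the twisting of the surface, and $\sigma^{p-1}$ defines a Frobenius splitting. This gives flatness, reducedness and log canonicity together. For Theorem \ref{thmB} we cut out the cross-caps. The volume form then factors into a symplectic volume and one explicit logarithmic form on $G\git G$ for each cross-cap.

\subsection*{The Hilbert series}

The family in Theorem \ref{thmA} depends on a description of $\Sigma$ as the interior of a disc with $n=1-\chi(\Sigma)$ bands. Let $\ell_b$ be the number of band sides on the $b$th boundary circle. Let $\varpi_i$ be the fundamental weights, $V_\lambda$ the complex irreducible module of highest weight $\lambda$, and $|\lambda|$ the pairing of $\lambda$ with the sum of the positive coroots. The next statement is the counterpart of the reciprocity law \cite[Theorem C]{Kim}.

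\begin{mainthrm}\label{thmD}
Over any field, the filtration $(F_j)$ of $\Bbbk[X_\kb]$ that defines $Z_\kb$ satisfies
\[
h(t):=\sum_{j\geq0}\dim(F_j/F_{j-1})\,t^j=\prod_{b=1}^m\prod_{i=1}^r\bigl(1-t^{\ell_b|\varpi_i|}\bigr)\sum_{\lambda_1,\dots,\lambda_n}\dim\End_G(V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_n})\,t^{|\lambda_1|+\cdots+|\lambda_n|}.
\]
This series is rational, and $h(t^{-1})=(-1)^{d}h(t)$ with $d=\dim X_\kb$.
\end{mainthrm}

\subsection*{Origins of the methods}

The use of a Gorenstein Rees algebra follows Whang and Kim. Filtrations by dominant weights on a graph appear in Manon \cite{Manon}. The identity for $\sigma$ is a version of the corner identity of Su \cite{Su}, who degenerates every complex orientable $X_\kb$ and obtains the log Calabi--Yau property whenever $X_\kb$ is normal. We replace his canonical bases by Frobenius splitting, which Thomsen \cite{Thomsen} applied to the fibers of $G\to G\git G$. Su also uses a Poisson filtration, as we do in Proposition \ref{unique}.

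The volume form is Witten's \cite{Witten}, and for $\SL_2$ its cross-cap factor occurs in Norbury \cite{Norbury}. The link between the symplectic form and $K_2$, and the torus charts that we adapt, are due to Fock--Goncharov \cite{FG}. Proving irreducibility by character sums follows Liebeck--Shalev \cite{LS2}. Huang--Su \cite[Appendix C]{HS} use sewing and an ordered cover for closed orientable surfaces, and our proof of Theorem \ref{thmC}(2) has the same outline.

\subsection*{Some remarks on the scope}

Theorem \ref{thmB} uses the minimal model program and is proved only over $\C$. We do not determine the dual complex for arbitrary classes. The complex in Theorem \ref{thmC} records all log canonical places. For general $\kb$ they all lie at infinity, but we do not prove this for special $\kb$ or for closed surfaces.

\subsection*{Outline of the paper}

Section \ref{prelim} collects facts on volume forms and framed representations. Section \ref{integral} proves Theorems \ref{thmA} and \ref{thmD}, Section \ref{classes} proves Theorem \ref{thmB}, and Section \ref{dual} proves Theorem \ref{thmC}. Section \ref{examples} contains the counterexamples. Two dimension estimates are deferred to Appendix \ref{appendix}.

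\section{Volume forms and character varieties}\label{prelim}

\subsection{Notation}

Except in the proof of Theorem \ref{thmB}, the group $G$ is simple and simply connected. Fix opposite Borel subgroups $B=TU$ and $B^-$, the Weyl group $W$, and a lift $\dot w_0$ of its longest element. Put $\delta=\sum\varpi_i$ and $\lambda^*=-w_0\lambda$, and let $2\delta^\vee$ be the sum of the positive coroots. Write $\tr_\lambda$ for the character of the Weyl module of highest weight $\lambda$, and $\tr_i=\tr_{\varpi_i}$. By Steinberg \cite{St1}, the $\tr_i$ identify $G\git G=T/W$ with $\A^r$, and their differentials are independent exactly at the regular elements.

A representation is \textbf{irreducible} if its image lies in no proper parabolic subgroup. These are the stable points for conjugation. If $m\geq1$, then $a_1,\dots,a_s,c_1,\dots,c_{m-1}$ is a free basis of $\pi$. We write $n=s+m-1$, and $R_\kb\subseteq G^n$ for the fiber over $\kb$ before taking the quotient.

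\begin{lemma}\label{roots}
Let $\xi$ be a nonzero homomorphism from the coroot lattice to an abelian group. At least $2r$ coroots lie outside its kernel. In particular $\dim G/L\geq2r$ for every proper Levi subgroup $L$.
\end{lemma}

\begin{proof}
Let $V$ be the rational span of these coroots. If $\xi(\alpha^\vee)\neq0=\xi(\beta^\vee)$ and $\alpha,\beta$ are not orthogonal, then $\xi(s_\beta\alpha^\vee)\neq0$, so $\beta^\vee\in V$. Thus every coroot lies in $V$ or $V^\perp$, and irreducibility gives $\dim V=r$. The coroots outside the kernel come in opposite pairs.
\end{proof}

\subsection{Logarithmic forms}

A rational $N$-canonical form $\Omega$ is \textbf{logarithmic} if it has a pole of order at most $N$ along every prime divisor of every normal birational model. So $(Z,\Delta)$ is a log Calabi--Yau compactification exactly when $\divi\Omega=-N\Delta$ for some logarithmic $\Omega$. We use the following standard facts in characteristic zero.
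\begin{itemize}
\item Being logarithmic can be tested after a finite extension of the function field.
\item A top form that is a wedge product of forms $d\log u$ and pullbacks of logarithmic top forms is logarithmic.
\item Residues of logarithmic forms are logarithmic.
\item A regular logarithmic form on a torus is translation invariant.
\end{itemize}

In characteristic $p$, let $C$ be the Cartier operator on rational top forms. It preserves regular forms, satisfies $C(f^p\Omega)=fC(\Omega)$, respects exterior products and fixes $dz/z$. Call $\Omega$ \textbf{split} if $C(\Omega)$ is a nonzero constant multiple of $\Omega$.

\begin{lemma}\label{splitlog}
A split form is logarithmic. So is a form in characteristic zero whose general reductions to positive characteristic are split.
\end{lemma}

\begin{proof}
If $\Omega$ has a pole of order $e$ along $z=0$, then $z^{p\lceil e/p\rceil}\Omega$ is regular there. Applying $C$ gives $e\leq\lceil e/p\rceil$, so $e\leq1$. In characteristic zero, spread out the model and the divisor and take a general reduction.
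\end{proof}

\begin{lemma}\label{descent}
Let a connected reductive group $H$ act on a smooth variety $Q$, freely outside codimension two, and preserve a nowhere vanishing top form. Suppose that $A=\Bbbk[Q]^H$ is finitely generated of dimension $\dim Q-\dim H$. Then $\Frac A=\Bbbk(Q)^H$, and the quotient form generates the canonical module of the normal domain $A$.
\end{lemma}

\begin{proof}
An invariant rational function $f$ is algebraic over $A$. So $af$ is integral over $A$ for some nonzero $a\in A$, and then $af\in A$ by normality of $Q$. The quotient of the free locus is a smooth algebraic space $Y$, on which the quotient form has no zeros or poles. The Krull domain $A$ is the intersection of the valuation rings of the prime divisors of $Y$. Hence each height one localization of $A$ is one of these rings.
\end{proof}

\begin{proposition}\label{criterion}
Let $X$ be a normal affine complex variety, and $\Omega$ a logarithmic $N$-canonical form with no zeros or poles on $X$. Suppose that $f\Omega^j$, with $f\in\C[X]$ and $j\geq1$, is logarithmic only for constant $f$. Then $X$ has a log Calabi--Yau compactification with $\divi\Omega=-N\Delta$.
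\end{proposition}

\begin{proof}
We use two theorems. A dlt pair that is projective over a base has a good minimal model, provided it has one over an open subset whose preimage meets every log canonical center \cite[Theorem 1.1]{HX}. A projective log canonical pair whose boundary is the sum of an effective divisor and an effective ample divisor has a good minimal model or a Mori fiber space \cite[Theorem 1.5]{HaHu}.

Choose a normal projective $\overline X\supseteq X$ whose boundary is the support of an effective ample Cartier divisor $H$. Let $Y\to\overline X$ be a log resolution, and $D$ the reduced sum of the boundary and exceptional divisors. For small rational $\epsilon>0$ the pair $(Y,D-\epsilon H)$ is dlt, and all its log canonical centers meet the preimage of $X$. Since $\Omega$ is logarithmic, $X$ is log canonical, so this pair has a good minimal model over $X$. Hence it has one over $\overline X$. As $H$ is trivial over $\overline X$, the pair $(Y,D)$ has a relative log canonical model $(Z_0,\Delta_0)$. This pair is log canonical and $Z_0\setminus\Delta_0=X$.

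The divisor $E=\Delta_0+\frac1N\divi\Omega\sim_\Q K_{Z_0}+\Delta_0$ is effective, supported in $\Delta_0$, and ample over $\overline X$. So $H_0=E+MH$ is ample with support $\Delta_0$ for large $M$. By hypothesis $\kappa(E)=0$. Take a general effective $H'\sim_\Q H_0$ and apply the second theorem to
\[
(Z_0,\Delta_0-\epsilon H_0+(\epsilon+\epsilon')H')
\]
for small rational $\epsilon>0$ and $\epsilon'\geq0$. The case $\epsilon'=0$ shows that $E$ equals the negative part of its Nakayama--Zariski decomposition. Thus for small $\epsilon'>0$ every component of $E$ lies in the stable base locus of the big divisor $E+\epsilon'H_0$. The section ring of this divisor is finitely generated; let $Z$ be its Proj.

The map $Z_0\dashrightarrow Z$ is a birational contraction, and it contracts $E$. Since $E+\epsilon'H_0$ has support $\Delta_0$, the nonvanishing locus in $Z$ of its tautological section is $X$. So $\Delta=Z\setminus X$ is a divisor whose components come from components of $\Delta_0$ outside $E$. Therefore $\divi\Omega=-N\Delta$.
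\end{proof}

\subsection{Framed representations}

A \textbf{framing} of $c\in G$ is a Borel subgroup containing $c$. It assigns to $c$ an \textbf{eigenvalue} in $T=B/U$. Framed elements with eigenvalue $t$ form the smooth variety $G\times^BtU$, of dimension $\dim G-r$. For $x\in G$ and $\tb\in T^m$, let $\widetilde R_\tb(x)$ be the variety of solutions of $\varphi(a)c_1\cdots c_m=x$ in which each $c_b$ is framed with eigenvalue $t_b$.

\begin{proposition}\label{count}
Let $m\geq0$ and $\chi(\Sigma)<0$, and assume that $(G,\Sigma)$ is not small. Over any algebraically closed field, every $\widetilde R_\tb(x)$ is irreducible of dimension $(s+m-1)\dim G-mr$.
\end{proposition}

\begin{proof}
The assertion is a constructible condition on $(x,\tb)$ over $\Z$, so we may assume that these are defined over a finite field $\mathbb{F}_q$. Let $V$ be an irreducible complex representation of $\Gamma=G(\mathbb{F}_q)$. The average of a commutator acts on $V$ by $(\dim V)^{-2}$. The average of a square acts by $0$ or $\pm(\dim V)^{-1}$. The average of the framed elements with eigenvalue $t$ acts by $\tr(t\mid V^U)/\dim V$. If $V^U\neq0$, then $V$ embeds in a representation induced from a character of $B$, so $\dim V^U\leq|W|$ by the Bruhat decomposition.

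By Fourier inversion, the proportion of tuples that solve the equation is
\[
\frac1{|\Gamma|}\Bigl(1+O\Bigl(\sum_{V\neq1}(\dim V)^{\chi(\Sigma)}\Bigr)\Bigr).
\]
By \cite[Theorem 1.1]{LS1}, the sum $\sum_{V\neq1}(\dim V)^{-z}$ tends to $0$ as $q\to\infty$ whenever $z>2/h$, where $h$ is the Coxeter number. This applies to $z=-\chi(\Sigma)$. By the Lang--Weil estimate there is exactly one geometric component of the stated dimension, and none larger. There is none smaller, because $\widetilde R_\tb(x)$ is a fiber of a morphism to $G$ from a smooth variety.
\end{proof}

\begin{corollary}\label{regular}
Under the same assumptions with $m\geq1$, every $R_\kb$ is irreducible of dimension $n\dim G-mr$. The locus where some $c_b$ is not regular has codimension at least two in it.
\end{corollary}

\begin{proof}
Choose $\tb$ over $\kb$. The framings of $c_b$ with eigenvalue $t_b$ correspond to the Borel subgroups of the centralizer of its semisimple part that contain its unipotent part. There is one if $c_b$ is regular, and a family of positive dimension otherwise \cite{St1}. So $\widetilde R_\tb(1)\to R_\kb$ is surjective. It is generically finite because $\dim R_\kb\geq n\dim G-mr$. The preimage of the non-regular locus is therefore a proper closed subset, and it has fibers of positive dimension.
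\end{proof}

\section{Compactification over the integers}\label{integral}

In this section $m\geq1$, $n\geq2$ and $d=(n-1)\dim G-mr$.

\subsection{The filtration}\label{filtration}

Write $\Sigma$ as the interior of a disc with $n$ bands, some of which may be twisted. The bands give a free basis of $\pi$. Number their ends cyclically by $j\in\Z/2n$. The arc of the disc between the ends $j$ and $j+1$ is a \textbf{corner}. Each boundary circle alternates between corners and band sides, and each corner lies on exactly one boundary circle.

Let $F_j\Z[G]$ consist of the functions $f$ for which $f(x\,z^{2\delta^\vee}\dot w_0\,y^{-1})$ has degree at most $j$ in $z$. It is stable under $G\times G$. Let $\nabla_\lambda\subseteq\Z[G/U]$ be the part of weight $\lambda$ for right translation. By the Donkin--Koppinen theorem \cite[II.4.20]{Jantzen}, the coefficient of $z^j$ gives an isomorphism
\[
F_j/F_{j-1}\simeq\bigoplus_{|\lambda|=j}\nabla_\lambda\otimes\nabla_{\lambda^*}.
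\]
This holds over every field with the same ranks, hence over $\Z$. Tensor products of the $\nabla_\lambda$ have good filtrations \cite[II.4.21]{Jantzen}, so they have no higher $G$-cohomology. Give $A=\Z[G^n]^G$ the total filtration. It follows that
\[
\overline A:=\gr A=\Z[Q]^{G\times T^n},\qquad Q=(G/U)^{2n}.
\]
Here $Q$ has one coordinate $x_j$ for each band end. The group $G$ acts diagonally on the left, and each factor $T$ acts on the two ends of its band by right multiplication by $(h,w_0(h))$. The algebras $A$ and $\overline A$ are free over $\Z$, commute with base change, and are finitely generated \cite{Seshadri}. Over a field both have dimension $(n-1)\dim G$, since a general tuple is irreducible.

Let $v_i$ be a highest weight vector of the $i$th fundamental Weyl module, and $v_i^*$ the dual covector. On $(G/U)^2$ put
\[
D_i(x,y)=\langle v_i^*,\dot w_0x^{-1}y\,v_i\rangle,\qquad D=D_1\cdots D_r .
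\]
The function $D$ is $G$-invariant, has weight $\delta$ in each variable, and is symmetric up to sign. It is nonzero exactly when the two flags are opposite. Define
\[
\sigma=\prod_{j\in\Z/2n}D(x_j,x_{j+1})\in\overline A.
\]

\begin{lemma}\label{corner}
The function $\tr_i(c_b)$ lies in $F_{\ell_b|\varpi_i|}A$. Its class $\sigma_{b,i}\in\overline A$ in that degree satisfies $\prod_{b,i}\sigma_{b,i}=\pm\sigma$.
\end{lemma}

\begin{proof}
Substitute $x_jz^{2\delta^\vee}\dot w_0x_{j'}^{-1}$ for the band with ends $j,j'$. Its inverse is $x_{j'}z^{2\delta^\vee}\dot w_0^{-1}x_j^{-1}$. On the $i$th fundamental module, $z^{2\delta^\vee}$ has leading term $z^{|\varpi_i|}v_i\otimes v_i^*$. So $\sigma_{b,i}$ is, up to sign, the product over the corners of the $b$th circle of $D_i(x_j,x_{j+1})$ or $D_i(x_{j+1},x_j)$, according to the direction of travel. After multiplying over $i$, the direction affects only the sign.
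\end{proof}

\subsection{Frobenius splitting}

For a Gorenstein algebra in characteristic $p$ with a generator $\Theta$ of its canonical module, the \textbf{trace map} $\psi$ is defined by $C(f\Theta)=\psi(f)\Theta$. It satisfies $\psi(g^pf)=g\psi(f)$.

\begin{proposition}\label{graded}
Let $\Bbbk$ be algebraically closed of characteristic $p$. Then $\overline A_\Bbbk$ is Gorenstein. Its canonical module has a generator $\Theta$ of degree $\deg\sigma$ for which $\psi(\sigma^{p-1})=1$.
\end{proposition}

\begin{proof}
\textit{The generator.} We claim that $H=(G\times T^n)/Z(G)$ acts freely on $Q$, scheme-theoretically, outside codimension two. Outside codimension two at most one pair among the $2n\geq4$ flags fails to be opposite, so three of them are pairwise opposite. Move these to $B,B^-,uB^-u^{-1}$ with $u\in U$. Their stabilizer in the adjoint group is the common kernel of the roots whose coordinate in $u$ is nonzero. If $r=1$, then $u\neq1$. If $r\geq2$, then outside codimension two at most one coordinate vanishes, and the remaining positive roots generate the root lattice. This proves the claim.

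Let $\nu$ be a $G$-invariant volume form on $G/U$. It has weight $2\delta$, so the product form $\nu^{\boxtimes2n}$ is $H$-invariant. By Lemma \ref{descent} its quotient $\Theta$ generates the canonical module. Since $\nu^{\boxtimes2n}/\sigma$ is invariant under $T^{2n}$, we have $\deg\Theta=\deg\sigma$.

\textit{The splitting.} The $(p-1)$st power of the product of the highest and lowest weight vectors of $\nabla_\delta$ splits $G/B$, up to a scalar \cite[Theorem 2.3.1]{BK}. Equivalently, the $T$-invariant form
\[
\theta=\frac{\nu(x)}{D(U,x)\,D(x,\dot w_0U)}
\]
on $G/U$ is split. For $\ell\geq2$, let $\theta_\ell$ be the rational form on $(G/U)^\ell/G$ induced by $\nu^{\boxtimes\ell}/\prod_{j\in\Z/\ell}D(x_j,x_{j+1})$. A pair with $D\neq0$ is moved to the position $(U,\dot w_0hU)$, with $h\in T$, by a unique element of $G$. So $\theta_2$ is an invariant form on $T$, and is split. For $\ell\geq3$, put $(x_{\ell-1},x_1)$ in this position. Then, up to constants,
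\[
\theta_\ell=\theta_{\ell-1}\wedge\frac{D(x_{\ell-1},x_1)\,\nu(x_\ell)}{D(x_{\ell-1},x_\ell)\,D(x_\ell,x_1)}=\theta_{\ell-1}\wedge\theta(x_\ell),
\]
because $h$ cancels. Hence $\theta_{2n}$ is split. Birationally it is the exterior product of $\Theta/\sigma$ with the invariant form of the torus $T^n/Z(G)$. So $\Theta/\sigma$ is split. Rescale $\Theta$ so that $C$ fixes $\Theta/\sigma$. Then $C(\sigma^{p-1}\Theta)=\Theta$.

\textit{The Cohen--Macaulay property.} The open set $\{\sigma\neq0\}\subseteq Q$ is the product of $G$ with a smooth affine variety. So $\overline A_\Bbbk[1/\sigma]$ is a ring of torus invariants of a regular ring, and is strongly $F$-regular. The map $\psi(\sigma^{p-2}\,\cdot\,)$ sends $\sigma$ to $1$. By \cite[Theorem 3.3]{HoHu}, these two facts imply that $\overline A_\Bbbk$ is strongly $F$-regular, hence Cohen--Macaulay.
\end{proof}

\begin{proposition}\label{relgraded}
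The algebra $\overline A^{\rel}=\overline A/(\sigma_{b,i})$ is free over $\Z$. Over any algebraically closed field the $\sigma_{b,i}$ form a regular sequence, and $\overline A^{\rel}_\Bbbk$ is reduced and Gorenstein of dimension $d$, with canonical module generated in degree zero. In characteristic $p$, its trace map sends $1$ to a nonzero constant.
\end{proposition}

\begin{proof}
Suppose that a Gorenstein algebra satisfies $\psi((f_1\cdots f_j)^{p-1})=1$, where $j\geq0$. Then $x=\psi(x^p(f_1\cdots f_j)^{p-1})$ for all $x$. So the algebra is reduced, and $f_1$ is a nonzerodivisor if $j\geq1$. By adjunction $\psi(f_1^{p-1}\,\cdot\,)$ induces the trace map of the quotient by $f_1$, which therefore satisfies the same hypothesis for $f_2,\dots,f_j$. With Lemma \ref{corner} and Proposition \ref{graded}, induction proves the statements in characteristic $p$. The generator has degree $\deg\sigma-\sum\deg\sigma_{b,i}=0$.

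In each degree, the Koszul complex over $\Z$ consists of free modules of finite rank and is a resolution modulo every prime. So it resolves a free module. In a flat family, the points at which the geometric fiber is reduced and Gorenstein form an open set. Here this set contains every closed point, so it is everything. Finally, the degree of the generator is determined by the Hilbert series, which does not depend on the field.
\end{proof}

\subsection{The relative Rees algebra}\label{reessec}

Let $\Rc=\bigoplus_jF_jA\,t^j$. For variables $k_{b,i}$, put
\[
\Rc^{\rel}=\Rc[k_{b,i}]\big/\bigl((\tr_i(c_b)-k_{b,i})\,t^{\ell_b|\varpi_i|}\bigr).
\]
By Proposition \ref{relgraded}, a homogeneous basis of $\overline A^{\rel}$ lifts to a basis of $\Rc$ over the polynomial ring in $t$ and the $\tr_i(c_b)t^{\ell_b|\varpi_i|}$. Hence $\Rc^{\rel}$ is free over $\Z[k_{b,i}][t]$. Its Proj is flat and projective over $\A^{mr}_\Z$. The locus $t\neq0$ is $X(\Sigma,G)$, and the locus $t=0$ is $\Delta\times\A^{mr}$ with $\Delta=\Proj\overline A^{\rel}$.

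Let $\Rc_\kb$ be a geometric fiber and $Z_\kb=\Proj\Rc_\kb$. Since $\Rc_\kb/(t)=\overline A^{\rel}_\Bbbk$, the ring $\Rc_\kb$ is Gorenstein, and its canonical module has a generator $\Theta_\kb$ of degree one. In particular every $X_\kb$ is Cohen--Macaulay of dimension $d$, also in the small cases.

\begin{proof}[Proof of Theorem \ref{thmA}]
If $(G,\Sigma)$ is not small, $X_\kb$ is normal and irreducible by Proposition \ref{normal}. The small orientable cases give a point and the cubic $x^2+y^2+z^2-xyz=k+2$. The projective closure of this cubic is smooth along infinity, so it is normal too. Thus $\Rc_\kb[1/t]$ is a normal domain. As $\Rc_\kb$ is Cohen--Macaulay and $\Rc_\kb/(t)$ is reduced, $\Rc_\kb$ is a normal domain. This proves (1).

Write $\Theta_\kb=\Omega_\kb\wedge dt$, with $\Omega_\kb$ a top form on $X_\kb$. The canonical sheaf of $Z_\kb$ is the sheaf associated with the graded canonical module
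\[
\Rc_\kb\Theta_\kb=t\Rc_\kb\cdot\Omega_\kb\wedge\frac{dt}t .
\]
Since $t\Rc_\kb$ is the radical ideal of $\Delta$, we get $\divi\Omega_\kb=-\Delta$.

In characteristic $p$, let $\psi_\kb$ be the trace map of $\Rc_\kb$. The map $\psi_\kb(t^{p-1}\,\cdot\,)$ divides degrees by $p$, preserves $(t)$, and induces the trace map of $\overline A^{\rel}_\Bbbk$. So it sends $1$ to a nonzero constant. This proves (3). It also says that $\Omega_\kb\wedge dt/t$ is split, hence so is $\Omega_\kb$. In characteristic zero, $\Theta_\kb$ spreads out over a finitely generated ring containing $\kb$, and its general reductions are again generators. In both cases $\Omega_\kb$ is logarithmic by Lemma \ref{splitlog}, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The series is that of $\overline A^{\rel}$. The formula follows from Section \ref{filtration} and Proposition \ref{relgraded}. A graded Gorenstein algebra of dimension $d$ whose canonical module is generated in degree zero satisfies $h(t^{-1})=(-1)^dh(t)$ \cite{Stanley}.
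\end{proof}

\section{Compactification for arbitrary conjugacy classes}\label{classes}

From now on we work over $\C$, except in Section \ref{normality}. In this section $\Sigma=N_{s,m}$ with $s\geq3$, and $s\geq4$ if $G=\SL_2$. Let $R$ be the variety of representations with $c_b\in\overline{\Cc_b}$, and let $X$ be the normalization of $R\git G$.

\subsection{Cutting out the cross-caps}

Let $S=(G\git G)^s$, and let $P:X\to S$ record the invariants of $a_1,\dots,a_s$. On $T$ we have $\tr_\delta=\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2})$. Let $S^\circ\subseteq S$ be the locus where all $\tr_\delta(a_j)$ are nonzero.

\begin{lemma}\label{fibration}
The varieties $R$ and $X$ are irreducible, of dimensions $d+\dim G$ and $d=(s-2)\dim G+\sum\dim\Cc_b$. The image of $P$ contains $S^\circ$. A general fiber of $P$ is irreducible, and the tuple $(a_1^2,\dots,a_s^2,c_1,\dots,c_m)$ is irreducible at each of its points.
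\end{lemma}

\begin{proof}
By Proposition \ref{count} for $N_{s,0}$, the map $\varphi:G^s\to G$ has irreducible fibers of equal dimension, so it is flat. Its base change $R\to\prod\overline{\Cc_b}$ is flat with irreducible fibers. So $R$ is irreducible of the stated dimension.

If $\tr_\delta(t)\neq0$, squaring maps $tU$ onto $t^2U$, since it is triangular in root coordinates with diagonal entries $1+\alpha(t)^{-1}\neq0$. If $t^2$ is regular, squaring also identifies the classes of $t$ and $t^2$. Apply Proposition \ref{count} to the sphere with $s$ punctures, with eigenvalues $t_j^2$ and $x=(c_1\cdots c_m)^{-1}$. It shows that $R\to S$ has nonempty fibers over $S^\circ$. By the argument of the first paragraph, it also shows that the general fiber is irreducible.

If the tuple lies in a maximal parabolic subgroup, a character of that subgroup imposes one of finitely many nontrivial multiplicative relations on the $t_j$. So over a general point of $S$ it is irreducible. This also gives $\dim X=d$.
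\end{proof}

Every conjugacy class $\Cc$ has an invariant volume form $\vol_\Cc$. Indeed, the centralizer of a semisimple element is connected and reductive, and its unipotent classes have invariant symplectic forms. Take the product of the Haar forms $da_j$ and the $\vol_{\Cc_b}$. Divide by one Haar form for the relation and one for conjugation. The result is a rational top form $\Omega$ on $X$.

At a Zariski dense representation with all $c_b\in\Cc_b$, the relation is a submersion and the orbit is closed with central stabilizer. So $X$ is smooth there, and $\Omega$ is regular and nonzero. By Proposition \ref{dense} every prime divisor of $X$ contains such a point. Hence \emph{$\Omega$ has no zeros or poles on $X$}.

\subsection{The symplectic form on the fibers}

Let $g_1\cdots g_\ell=1$ be an irreducible tuple in fixed conjugacy classes, and let $\langle-,-\rangle$ be the Killing form. Write a tangent vector to the product of the classes as $\dot g_jg_j^{-1}=(1-\Ad_{g_j})x_j$. Put $p_j=g_1\cdots g_j$ and $y_j=\Ad_{p_{j-1}}(\dot g_jg_j^{-1})$. The differential of the product is $\partial y=\sum y_j$. Conjugation by $x\in\g$ gives the vector $\iota x$ with all $x_j=x$. Define
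\[
\beta(y,y')=\sum_j\langle x_j,(1-\Ad_{g_j})x_j'\rangle+\sum_{i<j}\langle y_i,y_j'\rangle .
\]
The $j$th term of the first sum is the Wall form of $\Ad_{g_j}$. It is well defined, invariant and nondegenerate on the tangent space of the class. So we may normalize $\vol_\Cc^2$ to be its determinant. Expanding gives
\[
\beta(y,y')+\beta(y',y)=\langle\partial y,\partial y'\rangle,\qquad\beta(\iota x,y')=\langle x,\partial y'\rangle .
\]
Thus $\beta$ induces a skew form $\omega$ on $\ker\partial/\iota\g$, which is the usual symplectic form \cite{GHJW}.

The determinant of $\beta$ is the product of the determinants of the Wall forms. In a basis adapted to $\iota\g\subseteq\ker\partial$, the matrix of $\beta$ is block antitriangular, with blocks $\omega$ and two copies of the Killing form up to sign. Comparing the two determinants shows that $\omega$ is nondegenerate. It also shows that the top power of $\omega$ is a constant multiple of the product of the $\vol_\Cc$ divided by two Haar forms.

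We apply this to $(a_1^2,\dots,a_s^2,c_1,\dots,c_m)$ on the general fibers of $P$, which have dimension $2e=d-rs$. Put
\[
\eta=\frac{d\tr_1\wedge\cdots\wedge d\tr_r}{\tr_\delta},
\]
and let $\eta_S$ be the product of $s$ copies of $\eta$ on $S$.

\begin{lemma}\label{factor}
Up to a nonzero constant, $\Omega=P^*\eta_S\wedge\omega^e$. The form $\eta$ is logarithmic.
\end{lemma}

\begin{proof}
We omit constants. Let $J$ be the Weyl denominator and $dt$ the invariant form on $T$, so that $d\tr_1\wedge\cdots\wedge d\tr_r=J\,dt$. At a regular $t\in T$, the Wall form has determinant $J(t)^{-2}$ relative to the Killing form on $\mathfrak{t}^\perp$. Hence the Haar form is $J(t)\,dt\wedge\vol$. For $g=a^2$ with $a$ conjugate to $t$, we have
\[
dg=\det(1+\Ad_a)\,da=\tr_\delta(t)^2\,da,\qquad J(t^2)=J(t)\tr_\delta(t).
\]
So $da=\eta(a)\wedge\vol$, where $\vol$ belongs to the class of $a^2$. This gives the formula.

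Give $\tr_i$ the weight $|\varpi_i|$. Then $\tr_\delta$ is $\tr_1\cdots\tr_r$ plus terms of lower weight. In characteristic $p$, the only monomial of $\tr_\delta^{p-1}$ with all exponents congruent to $-1$ is therefore $(\tr_1\cdots\tr_r)^{p-1}$. So $C(\eta)=\eta$, and Lemma \ref{splitlog} applies.
\end{proof}

Let $K$ be an algebraic closure of $\C(X)$, and $K_0$ the algebraic closure of $\C(S)$ in it.

\begin{lemma}\label{ktwo}
In $\Omega^2_{K/K_0}$, the form $\omega$ is a $\C$-linear combination of forms $d\log u\wedge d\log v$. Hence $\Omega$ is logarithmic.
\end{lemma}

\begin{proof}
The formula $\kappa(g,h)=\langle g^{-1}dg\wedge dh\,h^{-1}\rangle$ defines a $2$-cocycle on $G(K)$ with values in $\Omega^2_{K/K_0}$. Let $\widehat G$ be the corresponding central extension, and write $\hat g=(g,0)$. Lift the generic point of $X$ to $R(K)$, and write $g_j=h_j\gamma_jh_j^{-1}$ with $\gamma_j\in G(K_0)$. With $x_j=dh_j\,h_j^{-1}$ we have
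\[
\kappa(h_j,h_j^{-1})=0,\qquad\kappa(h_j\gamma_j,h_j^{-1})=\langle\Ad_{g_j}x_j\wedge x_j\rangle,\qquad\kappa(p_{j-1},g_j)=\sum_{i<j}\langle y_i\wedge y_j\rangle .
\]
The last two expressions, summed over $j$, give $\beta(y,y')-\beta(y',y)$. Hence $\prod_j\hat h_j\hat\gamma_j\hat h_j^{-1}=(1,2\omega)$.

By Steinberg \cite[\S\S6--7]{St2}, $G(K)$ has a universal central extension $\mathrm{St}(K)$ whose kernel is generated by symbols $\{u,v\}$. Moreover $\{u,v^2\}$ is, up to inversion, the commutator of lifts of $\alpha^\vee(u)$ and $\alpha^\vee(v)$ for a long root $\alpha$. Every element of $K$ is a square, so these commutators generate the kernel. Under $\mathrm{St}(K)\to\widehat G$ they map to $\pm2\langle\alpha^\vee,\alpha^\vee\rangle\,d\log u\wedge d\log v$.

The group $\mathrm{St}(K_0)$ is perfect, so its map to $\widehat G$ agrees with the homomorphism $\gamma\mapsto\hat\gamma$. Lift the $\gamma_j$ to $\mathrm{St}(K_0)$ and the $h_j$ to $\mathrm{St}(K)$. This exhibits $(1,2\omega)$ as the image of an element of the kernel, and proves the first claim. The second follows from Lemma \ref{factor}, since $\eta_S$ is a top form on the base.
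\end{proof}

\subsection{Log-CY compactification}

\begin{proposition}\label{unique}
If $f\in\C[X]$ and $f\Omega^j$ is logarithmic for some $j\geq1$, then $f$ is constant.
\end{proposition}

\begin{proof}
\textit{Step 1: $f\in\C(S)$.} Let $Y$ be the geometric generic fiber of $P$. For an invariant function $\phi$ on $G^\ell$, write $d\phi=\sum\langle\xi_j,dg_j\,g_j^{-1}\rangle$ and $\zeta_j=\xi_j-\Ad_{g_j}^{-1}\xi_j$. Invariance gives $\sum\zeta_j=0$. Consider the vector $y$ with $x_j=\xi_j+\sum_{i<j}\zeta_i$. Induction gives $\sum_{i\leq j}y_i=-\Ad_{p_j}\sum_{i\leq j}\zeta_i$. So $\partial y=0$ and $\beta(y,-)=d\phi$. The Poisson bracket of $\omega$ is therefore given by the formula of Fock--Rosly type \cite{FR}
\[
\{\phi,\phi'\}=\sum_j\Bigl\langle\zeta_j',\ \xi_j+\sum_{i<j}\zeta_i\Bigr\rangle .
\]
It involves only left and right derivatives, which preserve the filtration of Section \ref{filtration}. Thus $\{F_i,F_j\}\subseteq F_{i+j}$.

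Take the image of $K_0[G^\ell]^G$ in $K_0[Y]$, with the quotient filtration. Its Rees algebra is a finitely generated Poisson domain with a bracket of degree zero, and the Rees parameter is central. In characteristic zero, a Poisson bracket extends to the normalization \cite{Kaledin}, and minimal primes over a Poisson ideal are Poisson. So we obtain a normal projective $\overline Y\supseteq Y$ on which $\omega^{-1}$ is regular and tangent to each boundary divisor. Its top power vanishes along each of them, so $\omega^e$ has a pole there. Hence $f$ has no pole on $\overline Y$, and $f\in K_0$. The general fiber of $P$ is irreducible, so $f\in\C(S)$.

\textit{Step 2: $f\eta_S^j$ is logarithmic.} Choose a smooth projective generically finite cover of $\overline Y$ on which the functions in Lemma \ref{ktwo} are units outside a simple normal crossing divisor. The iterated residue of $\omega^e$ at each zero-dimensional stratum lies in $\C$.

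We claim that one of these residues is nonzero. Specialize to a general point of the base. By \cite{Deligne}, the nonzero logarithmic form $\omega^e$ has a nonzero class in the cohomology of the complement of the divisor. This class lies in the span of products of $2e$ classes $d\log u$, which is a Hodge substructure of type $(2e,2e)$. So its image in $\gr^W_{4e}$ is nonzero. That image is given by the iterated residues, and the claim follows.

The corresponding iterated residue of $f\Omega^j$ is a nonzero constant times $f\eta_S^j$, on a finite extension of $\C(S)$. So $f\eta_S^j$ is logarithmic.

\textit{Step 3.} Since $S^\circ\subseteq P(X)$, the function $f$ is regular on $S^\circ$. The form $\eta_S$ has a pole along every component of $S\setminus S^\circ$, so $f$ is a polynomial. The leading term of $\tr_\delta$ shows that $\eta_S$ also has a pole along the divisor at infinity of the weighted projective closure of $S$. So $f$ is constant.
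\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For simple simply connected $G$, apply Proposition \ref{criterion} to $\Omega$, using Lemma \ref{ktwo} and Proposition \ref{unique}.

In general, write $G=(T'\times\prod G_i)/F$, where $T'$ is a torus, the $G_i$ are simple and simply connected, and $F$ is finite and central. Lift all generators of a representation. The relator then takes a value in $F$, which we regard as one more puncture with a central class. The group $F^{s+m}$ acts simply transitively on the lifts. So a normalized component of $\Xrel$ has the form $X'/F'$ with $F'\subseteq F^{s+m}$. Here $X'$ is a product of a torus and of varieties already treated.

The product $X'$ has a log Calabi--Yau compactification, say with form $\Omega'$. Its regular logarithmic pluricanonical forms are thus the constant multiples of the powers of $\Omega'$. In particular some power of $\Omega'$ is $F'$-invariant. Suppose that $z\in F'$ fixes the class of a representation $\rho$ that is Zariski dense in each $G_i$. Then $z\rho=g\rho g^{-1}$, where $g$ must be central, so $z=1$. By Proposition \ref{dense}, $F'$ therefore acts freely outside codimension two. The invariant power of $\Omega'$ descends to a form without zeros or poles, and Proposition \ref{criterion} applies.
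\end{proof}

\section{The dual complex}\label{dual}

In this section $\chi(\Sigma)<0$ and $(G,\Sigma)$ is not small.

\subsection{Punctured surfaces}

Let $m\geq1$. A tuple in $G^n$ with noncentral centralizer lies in a proper parabolic subgroup or in the centralizer of a noncentral semisimple element. These subgroups form finitely many conjugacy classes. They have codimension at least $r$, by Lemma \ref{roots} and its version for roots. So such tuples have codimension at least $(n-1)r\geq2$.

By Lemma \ref{descent}, the quotient $\Theta_X$ of the Haar form generates the canonical module of $X(\Sigma,G)$. A generator is unique up to a scalar, since $\C[G^n]$ has only constant units. By adjunction, the relative form $\Omega^{\rel}=\Theta_X/d\mu$ restricts to a nonzero multiple of $\Omega_\kb$ on each fiber. The Gorenstein variety $X(\Sigma,G)$ has rational singularities \cite{Boutot}, so it is canonical, and so is a general $X_\kb$.

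\begin{proposition}\label{torus}
There is a torus $\TT$ and a morphism $T^m\times\TT\to X(\Sigma,G)\times_{\A^{mr}}T^m$ over $T^m$ that is birational on every fiber. The pullback of $\Omega^{\rel}$ is $u(\tb)\,\tau$, where $u$ is a unit on $T^m$ and $\tau$ is the invariant form of $\TT$.
\end{proposition}

\begin{proof}
Let $\widetilde R$ be the variety of representations with all $c_b$ framed. Each of its components has dimension at least $n\dim G$. By Proposition \ref{count}, each therefore dominates $T^m$, and $\widetilde R$ is irreducible.

Fix an ideal triangulation of $\Sigma$, with $\mathsf e$ edges and $\mathsf f$ triangles, and lift it to the universal cover. A point of $\widetilde R$ assigns a Borel subgroup $B_x$ equivariantly to each cusp $x$. Consider the open set where the two ends of every edge have opposite subgroups. A \textit{frame} of the edge from $x$ to $y$ is an element $g$ that conjugates $(B,B^-)$ to $(B_x,B_y)$. Frames form a $T$-torsor, and $g\dot w_0$ is a frame of the reversed edge. Frames of the cyclically oriented sides of a triangle satisfy $g_{j+1}=g_j\dot w_0b_j$ with $b_j\in B$. Up to $G$, they form a point of
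\[
\mathcal P=\{(b_1,b_2,b_3)\in B^3:\dot w_0b_1\dot w_0b_2\dot w_0b_3=1\}\simeq T\times(B\cap B^-\dot w_0B^-).
\]
The isomorphism records $b_1$ and the eigenvalue of $b_2$.

Orient each edge of $\Sigma$ arbitrarily. Points of $\mathcal P$, one for each triangle, glue uniquely along the frames, because the dual graph of the lifted triangulation is a tree. No orientation of $\Sigma$ is needed for this. Thus the quotient stack of our open set by $G$ is $[\mathcal P^{\mathsf f}/T^{\mathsf e}]$.

Factorization along a reduced word gives an open torus in $B\cap B^-\dot w_0B^-$ that is stable under left and right multiplication by $T$ \cite[Theorem 1.2]{FZ}. Hence $\mathcal P^{\mathsf f}$ contains a $T^{\mathsf e}$-stable open torus. A connected group can act on a torus only by translations. So the quotient is a torus $\TT'$, whose points are the $G$-orbits in a dense open subset of $\widetilde R$.

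The eigenvalue map $\TT'\to T^m$ is dominant, and every morphism of tori is a translate of a homomorphism. So it is surjective. Its fibers are irreducible by Proposition \ref{count}, whence $\TT'\simeq T^m\times\TT$. Each fiber maps dominantly to $X_\kb$. This map is injective on irreducible representations with regular $c_b$, and these are dense by Corollary \ref{regular} and Proposition \ref{normal}. So it is birational.

For general $\tb$ the fiber $X_\kb$ is canonical. The pullback of $\Omega_\kb$ to $\TT$ is then regular and logarithmic, hence a multiple of $\tau$. So $\Omega^{\rel}=u(\tb)\tau$ for a rational function $u$. At a general point of \emph{each} fiber, both spaces are smooth over $T^m$ and the morphism is \'etale. Hence $u$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
The birational map from $\TT$ to $Z_\kb$ matches $\tau$ with a multiple of $\Omega_\kb$, so it is crepant. Crepant birational proper dlt pairs have PL homeomorphic dual complexes \cite[Proposition 11]{dFKX}.
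\end{proof}

\subsection{Closed surfaces}

For a logarithmic form $\Omega$, let $\Sk(\Omega)$ be the space of quasi-monomial valuations of log discrepancy zero. It is the cone over the dual complex. For the invariant form of a torus it is the vector space of monomial valuations. Log discrepancies are unchanged by finite extensions. Hence $\Sk(\Omega)$ is the quotient of the corresponding space of a finite Galois cover by the Galois group.

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
\textit{Step 1: a toric cover.} An automorphism of the free group carries the relator to $a_1^2\cdots a_{s-2}^2\,c\,gc^{-1}g^{-1}$. It preserves the Haar form up to a scalar, so it does not change $\Omega$. Cutting along $c$ gives $\Sigma'=N_{s-2,2}$, with $c_1=c$ and $c_2=gc^{-1}g^{-1}$. Let $X_0=X(\Sigma',G)\times_{\A^{2r}}T$, where $t$ maps to the invariants of $(t,t^{-1})$. The group $W$ acts on $X_0$ through $T$. By Proposition \ref{torus}, $T\times\TT\to X_0$ is an isomorphism near a general point of each fiber over $T$.

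Let $\widehat X$ parametrize a general point of $X_0$ together with an element $g$ such that $gc_1^{-1}g^{-1}=c_2$. This is a torsor under the centralizer of $c_1$, which the eigenvalue identifies with $T$. So $\widehat X$ is birational to $T\times\TT\times T$, and has dimension $d$. Forgetting the eigenvalue makes it a Galois cover of an open subset of $X$, with group $W$. The action of $W$ normalizes the action of $T$ on the torsor in the usual way.

We compute $\Omega$ on $\widehat X$, up to constants. We have $\Theta_X=\Omega^{\rel}\wedge J(t_1)J(t_2)\,dt_1\,dt_2$. By the Weyl integration formula, the Haar form by which we divide for the equation $gc_1^{-1}g^{-1}=c_2$ is $J^2\,dt_2\wedge\vol_{G/T}$. Also $dg=\vol_{G/T}\wedge dt'$, where $t'$ is the coordinate on the torsor. The factors $J$ cancel, and
\[
\Omega=u(t,t^{-1})\,dt\wedge\tau\wedge dt' .
\]
This form is regular on the torus and logarithmic, so it is invariant.

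Let $\mathfrak a$ and $\mathfrak n=\mathfrak a\oplus\R^{d-2r}$ be the spaces of monomial valuations of $T$ and $T\times\TT$. We have shown that $\Sk(\Omega)=(\mathfrak n\oplus\mathfrak a)/W$. The group $W$ preserves $dt\wedge\tau$ up to sign, so it acts on $\mathfrak n$ by homogeneous homeomorphisms. The projection $\mathfrak n\oplus\mathfrak a\to\mathfrak n$ is equivariant, and $w$ acts on its fibers by affine maps with linear part $w$. Averaging the zero section gives an equivariant homogeneous section. After translating by it, the action on $\mathfrak n\oplus\mathfrak a$ is diagonal.

\textit{Step 2: reflections fix their walls.} We claim that $s_\alpha$ fixes pointwise the preimage in $\mathfrak n$ of the wall $\alpha=0$. Let $z$ be a primitive character of $T$ proportional to $\alpha$, and complete it to monomial coordinates $(z,x)$ on $T\times\TT$. On $X_0$ the reflection inverts $z$ and fixes the divisor $z=1$ pointwise. Put $y=(z-1)/(z+1)$. Then $s_\alpha y=-y$, and $s_\alpha x_i/x_i$ equals $1$ along $y=0$.

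The form $d\log y\wedge d\log x$ is $2/(z-z^{-1})$ times $d\log z\wedge d\log x$, so $s_\alpha$ preserves it up to sign. Hence $s_\alpha$ acts on the vector space of monomial valuations $v$ in the coordinates $(y,x)$. It fixes every $v$ for which $v(y)$ is large compared with all $|v(x_i)|$. By Newman's theorem \cite{Newman}, a periodic homeomorphism of a connected manifold that fixes a nonempty open set pointwise is the identity. In particular $s_\alpha$ fixes the hyperplane $v(y)=0$. Since $\C(y)=\C(z)$, this is the hyperplane $v(z)=0$ of $\mathfrak n$. The claim follows.

\textit{Step 3.} Let $\mathfrak a^+$ be the dominant chamber. The stabilizer in $W$ of a point of $\mathfrak a^+$ is generated by reflections. By Step 2, the inclusion $\mathfrak a^+\oplus\R^{d-2r}\subseteq\mathfrak n$ therefore extends to an equivariant homogeneous homeomorphism from $\mathfrak a\oplus\R^{d-2r}$, with the linear action, onto $\mathfrak n$. So
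\[
\Sk(\Omega)\simeq\R^{d-2r}\times(\mathfrak a\otimes\C)/W\simeq\R^{d-2r}\times\C^r
\]
by Chevalley's theorem. Scaling acts on the right with positive weights, so the link is $S^{d-1}$.
\end{proof}

\section{Examples}\label{examples}

\subsection{The excluded cases}

\begin{example}\label{exsmall}
Let $G=\SL_2$. For $N_{1,2}$, put $x=\tr a_1$ and $y=\tr a_1c_1$. Then $X_\kb$ is the curve $xy=k_1+k_2$, which is reducible if $k_1+k_2=0$. For $N_{2,1}$, put $(x,y,z)=(\tr a_1,\tr a_2,\tr a_1a_2)$. Then $X_k$ is the surface $xyz-x^2-y^2+2=k$, which is singular along $x=y=0$ if $k=2$. So both exceptions in Theorem \ref{thmA} are needed.
\end{example}

\begin{example}
The Klein bottle $N_{2,0}$ has $\pi=\langle a,b\mid aba^{-1}b\rangle$. At $(a,1)$ the derivative of the relator in $b$ is $1+\Ad_a$, which is invertible for general $a$. So the locus $b=1$ gives an irreducible component $G\git G=\A^r$ of the character variety. It has no nonzero regular logarithmic pluricanonical form, hence no log Calabi--Yau compactification.
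\end{example}

\begin{example}
Let $G=\SL_2$, $\Sigma=N_{3,1}$ and $\Cc=\{-1\}$. The triples with all $\tr a_j=0$ satisfy the relation and form a variety of dimension $6$. A general one is Zariski dense, and there $R$ is smooth of dimension $6$. So they give a component of $\Xrel$. Fix a general pair $(a_1,a_2)$, which is irreducible, and move $a_3$ along a line of the quadric $\tr a_3=0$. This covers a dense subset of the component by affine lines in its smooth locus. Again there is no nonzero regular logarithmic pluricanonical form.
\end{example}

\subsection{Positive logarithmic Kodaira dimension}

In the next example, even adding an effective divisor to the boundary does not help.

\begin{proposition}
Let $G=\Symp_4$ and $\Sigma=N_{1,2}$. Let $\Cc_b$ be the semisimple class with eigenvalues $\lambda_b,\lambda_b^{-1},1,1$, where $\lambda_1,\lambda_2$ are multiplicatively independent. Then $\Xrel$ is normal. It has a two-dimensional component that carries two linearly independent regular logarithmic $2$-forms. Hence no normal projective compactification $(Z,\Delta)$ of this component satisfies $K_Z+\Delta+\Delta'\sim_\Q0$ with $\Delta'\geq0$.
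\end{proposition}

\begin{proof}
The relation is $a^2c_1c_2=1$. Let $e_b,f_b$ be eigenvectors of $c_b$ for $\lambda_b^{\pm1}$, with symplectic product $(e_b,f_b)=1$.

We first show that the relation is a submersion at every point of $R$. Otherwise, at some closed orbit there is a nonzero $\xi\in\g$ that commutes with the $c_b$ and anticommutes with $a$. By complete reducibility the trace form is nondegenerate on the space of such $\xi$. So we may assume that $\xi$ has a generalized eigenspace $V$ with nonzero eigenvalue. It is isotropic and stable under the $c_b$, and $aV$ is dual to it. Hence $\det(a^2|V)=\pm1$, and independence gives $\det(c_b|V)=1$. Since $V$ cannot contain both $e_b$ and $f_b$, each $c_b$ is the identity on $V\oplus aV$. Then $\dim V=1$, so $a^2=-1$ on $V\oplus aV$. This contradicts the relation. Thus $R$ is smooth and its quotient is normal.

Let $t_1^{\pm1},t_2^{\pm1}$ be the eigenvalues of $a$. Put $x_i=t_i+t_i^{-1}$, $u=x_1+x_2$ and $v=x_1x_2$, so that $\tr_\delta=uv$. Let $M$ be the matrix with columns $e_1,f_1,e_2,f_2$. The operator $c_1^{-1}-c_2$ is the product of $M$, a constant invertible matrix, and the symplectic adjoint of $M$. So a nonzero constant multiple $y$ of $\det M$ is an invariant function with
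\[
y^2=\det(1-a^2)=(v+4)^2-4u^2 .
\]
On $\Cc_1\times\Cc_2$, both $\det M$ and $\tr c_1c_2$ are affine functions of $(e_1,e_2)(f_1,f_2)$ and $(e_1,f_2)(f_1,e_2)$. Their linear parts have determinant $\pm(\lambda_1-\lambda_1^{-1})(\lambda_2-\lambda_2^{-1})\neq0$. So the spectrum of $c_1c_2$ is general, and some component $X$ of $\Xrel$ dominates this quadric cone. Its general point is irreducible, as in Lemma \ref{fibration}, so $\dim X=2$.

The computation in Lemma \ref{factor} applies with $s=1$ and $e=0$. It gives the first of the two forms
\[
\Omega=\frac{du\wedge dv}{uv},\qquad\Omega'=\frac uy\,\Omega=\frac{du\wedge dv}{vy}.
\]
The form $\Omega$ is logarithmic. It is regular on $X$ because its pullback to $R$ is regular. On the projective closure of the cone, the polar divisor of $\Omega'$ consists of two smooth conics that meet transversally and miss the vertex. So $\Omega'$ is logarithmic too. It is regular on $X$ where $y\neq0$. It is also regular where $v\neq0$, since the cone has canonical singularities.

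It remains to exclude $y=v=0$. If $y=0$, the vectors $e_b,f_b$ lie in a hyperplane $x^\perp$. Then each $c_b$ fixes $x$ and acts on $x^\perp/\C x$ with eigenvalues $\lambda_b^{\pm1}$. If also $v=0$, then $\pm i$ are simple eigenvalues of $a$. So $c_1c_2=-1$ on $x^\perp/\C x$, which contradicts independence.
\end{proof}

\appendix

\section{Singularity analysis}\label{appendix}

\subsection{Normality in every characteristic}\label{normality}

\begin{proposition}\label{normal}
Let $m\geq1$ and $(n-1)r\geq2$. Over any algebraically closed field, $X_\kb$ is normal and irreducible, and its reducible locus has codimension at least two.
\end{proposition}

\begin{proof}
By Corollary \ref{regular}, $R_\kb$ is an irreducible complete intersection. Since $\Bbbk[G^n]$ has no higher $G$-cohomology, the Koszul complex gives $X_\kb=R_\kb\git G$. By Section \ref{reessec}, $X_\kb$ is Cohen--Macaulay of dimension $d$. So it suffices to bound the reducible locus, and to show that the irreducible part of $R_\kb$ is smooth in codimension one.

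\textit{Reducible representations.} Each reducible point of $X_\kb$ comes from a Levi subgroup $L$ of a maximal parabolic. Its derived group $L'$ is simply connected, and there is an isogeny $L'\times\mathbb{G}_m\to L$. The boundary invariants of a lift take finitely many values. Section \ref{reessec}, applied to the simple factors of $L'$, bounds the dimension of this locus by
\[
(n-1)\dim L'-m(r-1)+(n-m+1)=(n-1)\dim L-mr+2 .
\]
By Lemma \ref{roots}, the codimension is at least $2(n-1)r-2\geq2$.

\textit{Irreducible representations.} By Corollary \ref{regular} we need only consider singular points $\rho$ at which all $c_b$ are regular. Differentiate the relation one letter at a time, trivializing covectors by right translation. We obtain a nonzero $\xi\in\g^*$ with $a_j\xi=\pm\xi$ and $\xi=df_b(c_b)$, where $f_b$ is a linear combination of the $\tr_i$. In particular $c_b\xi=\xi$. So $\rho$ lands in the reduced stabilizer $M$ of $\{\pm\xi\}$.

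The orbit $G\xi$ is closed. Otherwise Kempf \cite{Kempf} attaches a canonical proper parabolic subgroup to $\xi$ and the closed set $\pm(\overline{G\xi}\setminus G\xi)$. It is the same for $-\xi$, so it contains $M$, contrary to irreducibility.

Choose a cocharacter that contracts $c_b$ to an element $t$ of a maximal torus $T'$. It contracts $(c_b,\xi)$ to $(t,\xi_0)$, where $\xi_0=df_b(t)$. The covector $\xi_0$ is fixed by $T'$ and lies in $G\xi$. So $M$ contains a maximal torus. The set
\[
\{(c,\xi')\in G\times G\xi:\ c\in G_{\xi'}\setminus G_{\xi'}^\circ\}
\]
is closed and $G$-stable, and does not contain $(t,\xi_0)$. Hence $c_b\in M^\circ$. Since $G$ is simply connected, the coroots $h_\alpha$ span the Lie algebra of $T'$, on which $\xi_0$ is nonzero. Each root with $\xi_0(h_\alpha)\neq0$ gives a nonzero tangent vector to $G\xi$ of weight $\alpha$. By Lemma \ref{roots}, $\dim G/M\geq2r$.

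There are finitely many reduced closed subgroups containing a given maximal torus. In $M^\circ$, the elements with prescribed $\tr_i$ have codimension at least $r$, because they lie in Borel subgroups and have finitely many possible eigenvalues. This applies to the free generators $c_1,\dots,c_{m-1}$. So our singular points form a set of dimension at most
\[
\dim G/M+n\dim M-(m-1)r .
\]
Its codimension in $R_\kb$ is at least $(n-1)\dim G/M-r\geq(2n-3)r\geq2$.
\end{proof}

\subsection{Zariski dense representations}

\begin{proposition}\label{dense}
In the setting of Section \ref{classes}, outside a countable union of subvarieties of codimension at least two, every point of $X$ is a Zariski dense representation with all $c_b\in\Cc_b$.
\end{proposition}

\begin{proof}
The boundary of a conjugacy class has codimension at least two, and $R\to\prod\overline{\Cc_b}$ is flat. This handles the Zariski dense representations with some $c_b\notin\Cc_b$.

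Every other point to be excluded is represented by a $\rho$ whose image is dense in a proper reductive subgroup $H$. There are countably many such $H$ up to conjugacy. Each $\overline{\Cc_b}\cap H$ is a finite union of $H$-classes, since $\mathfrak h$ has an $H$-stable complement in $\g$. Fix these classes.

Let $h^\pm$ be the dimension of the subspace of $\mathfrak h^*$ on which all $a_j$ act by $\pm1$ and all $c_b$ act trivially. The differential of the relation in $H$ has corank $h^-$ at $\rho$, and the $H$-orbit of $\rho$ has dimension $\dim H-h^+$. Both subspaces are fixed by $H^\circ$, so $h^++h^-\leq z$, where $z$ is the dimension of the center of $\mathfrak h$. Hence each component of the variety of $H$-representations through $\rho$ has an image of dimension at most $(s-2)\dim H+\sum\dim\Cc_b+z$. Its codimension in $X$ is at least
\[
(s-2)\dim G/H-z .
\]
If $z=0$, this is at least two, since $G$ cannot act transitively on an affine curve. If $z>0$, then $H^\circ$ lies in a proper Levi subgroup and $z\leq r$. Lemma \ref{roots} then gives the bound $(2s-5)r\geq2$.
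\end{proof}

\end{document}
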